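\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bi}{\bar{i}}
\newcommand{\bj}{\bar{j}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bl}{\bar{l}}
\newcommand{\bm}{\bar{m}}
\newcommand{\be}{\bar{e}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\title{A short proof of Tong's theorem on $Q$-nonnegative Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Tong: on a compact
$Q$-nonnegative Hermitian manifold, closed $(1,1)$-forms of constant trace are
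Bismut parallel, and every class in $H^{1,1}_{BC}$ is represented by such a
form. We obtain the underlying Bochner formula by applying a single commutator
of holomorphic vector fields to a local potential. The proof needs no Ricci or
Bianchi identity, no derivative of the torsion, and no Gauduchon metric.
\end{abstract}

\section{Introduction}
On a compact K\"ahler manifold with nonnegative bisectional curvature, harmonic
$(1,1)$-forms are parallel. This fact lies behind the splitting theorem of
Howard, Smyth and Wu \cite{HSW}, and through it enters Mok's uniformization
theorem \cite{Mok}. Tong \cite{Tong} found its Hermitian counterpart, in which
the Chern curvature is corrected by a term quadratic in the torsion and
parallelism refers to the Bismut connection.

The purpose of this note is to prove Tong's theorem with hardly more
calculation than the K\"ahler case requires. The K\"ahler calculation is easy
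because normal coordinates exist and the derivatives of a potential commute.
A Hermitian metric need not have normal coordinates, but it always has normal
holomorphic \emph{frames}. The fields of such a frame commute exactly with
their conjugates, and their brackets with one another give the torsion at the
centre. We use the frame as a substitute for the coordinate fields. All torsion
terms of the Bochner formula then come from the identity
$e_ie_k=e_ke_i+[e_i,e_k]$.

\subsection{Background and conventions}
Our conventions agree with \cite{Tong}. Let $(X,J,g)$ be a Hermitian manifold of
complex dimension $n$. We take $X$ connected, since components can be treated
separately. The Chern connection $\nabla$ has coefficients
$\Gamma_{ik}^l=g^{l\bm}\p_ig_{k\bm}$, and its torsion and curvature have
components
\[
T_{ik\bm}=g\big(\nabla_{e_i}e_k-\nabla_{e_k}e_i-[e_i,e_k],\be_m\big),
\qquad
R_{i\bj k\bl}=g\big(R(e_i,\be_j)e_k,\be_l\big)
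\]
in a frame $e_1,\dots,e_n$ of $T^{1,0}X$, where
$R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$.

We identify a real $(1,1)$-form
$\rho=\sqrt{-1}\rho_{i\bj}\,dz^i\wedge d\bar z^j$ with the Hermitian form
$\rho(V,\bar W)=\rho_{i\bj}V^i\overline{W^j}$. If $A$ is the endomorphism of
$T^{1,0}X$ defined by $\rho(V,\bar W)=g(AV,\bar W)$, then $\tr\rho=\tr A$ and
$|\rho|^2=\tr A^2$. Vector fields act on functions as differential operators.
For \emph{holomorphic} fields $V,W$ and any smooth function $f$,
\begin{equation}\label{eq:commute}
V\bar Wf=\bar WVf=V^i\overline{W^j}\,\p_i\p_{\bj}f .
\end{equation}

We need two standard facts about the operator $\Delta=g^{i\bj}\p_i\p_{\bj}$ on
real functions when $X$ is compact.
\begin{enumerate}
\item[(a)] If $f\in C^2(X)$ and $\Delta f\ge0$, then $f$ is constant. This is
Hopf's maximum principle \cite[Theorem 3.5]{GT}.
\item[(b)] For $0<\gamma<1$, the map $\Delta:C^{2,\gamma}(X)\to C^{0,\gamma}(X)$
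is Fredholm of index zero, and $f$ is smooth if $\Delta f$ is. Indeed, $\Delta$
differs from a positive multiple of the Laplace--Beltrami operator by a first
order term, which is a compact perturbation; see \cite[Chapters 3 and 4]{Aubin}
for the linear theory.
\end{enumerate}

\subsection{Positivity condition}
Tong's tensor is
$Q_{i\bj k\bl}=R_{i\bj k\bl}-g^{p\bar q}\,T_{kp\bj}\overline{T_{lq\bi}}$. In a
unitary frame,
\begin{equation}\label{eq:Q}
Q_{m\bm k\bk}=R_{m\bm k\bk}-\sum_i|T_{ki\bm}|^2 .
\end{equation}

\begin{Definition}[\cite{Tong}]
The manifold $(X,J,g)$ is \emph{$Q$-nonnegative} when
\[
\sum_{k,m}Q_{m\bm k\bk}(\lambda_k^2-\lambda_k\lambda_m)\ge0
\]
at every point, for every unitary frame and every $\lambda\in\mathbb R^n$.
\end{Definition}

For K\"ahler metrics this means nonnegative quadratic orthogonal bisectional
curvature, a condition studied in \cite{ChauTam}. Here is the result to be
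proved.

\begin{Theorem}[Tong]\label{thm:main}
Let $(X,J,g)$ be a compact $Q$-nonnegative Hermitian manifold, with Bismut
connection $\nabla^+$. Every closed $(1,1)$-form $\rho$ of constant trace
satisfies $\nabla^+\rho=0$, and every Bott--Chern class in $H^{1,1}_{BC}(X)$ is
represented by a $\nabla^+$-parallel form.
\end{Theorem}

The only earlier proof we know is that of \cite{Tong}. It computes
$\nabla_i\nabla_{\bj}\rho_{k\bl}$ using the Ricci identity once and the Bianchi
identity for $\nabla T$ twice. This produces six curvature terms, four of which
cancel. It then constructs the representative with the help of Gauduchon's
theorem on conformal classes \cite{Gau}. Below, the first step is replaced by
the product of a commutator identity with its conjugate (Lemma~\ref{lem:closed}),
and the second by a direct use of (a) and (b).

The Bochner formula itself, the square that is completed in it, and the plan of
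showing that $|\rho|^2$ is subharmonic are Tong's; in the K\"ahler case the
formula goes back to Bishop and Goldberg \cite{BG}. Normal holomorphic frames
are a textbook tool \cite[Chapter III]{Wells}. Exchanging derivatives of a local
potential is a familiar K\"ahler device, used for instance in Yau's second order
estimate \cite{Yau}. The index count at the end is also standard, and is the
starting point of the proof of Gauduchon's theorem. Our contribution is the
derivation of the formula from the brackets of a normal frame.

\section{Normal frames and the Bismut connection}
The Bismut connection \cite{Bis}, known also from Strominger's work
\cite{Strom}, is the real connection $\nabla^+$ that preserves $g$ and $J$ and
has totally skew-symmetric torsion. In holomorphic coordinates
$\nabla^+_iV^j=\p_iV^j+\Gamma_{li}^jV^l$, that is,
\begin{equation}\label{eq:bismut}
\nabla^+_VW=\nabla_VW-T(V,W)\qquad\text{for $V,W$ of type $(1,0)$.}
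\end{equation}

Fix a real $(1,1)$-form $\rho$ and a point $x\in X$. Choose holomorphic
coordinates centred at $x$ in which $g$ is the identity at $x$ and $\rho$ is
diagonal at $x$, with eigenvalues $\lambda_1,\dots,\lambda_n$. The vector fields
\[
e_k=\p_k-\sum_{i,m}\Gamma_{ik}^m(x)\,z^i\,\p_m
\]
form a holomorphic frame near $x$, with $\nabla e_k=0$ at $x$.
\emph{From now on all components refer to this frame}, and all sums are written
out. Thus $g_{k\bl}=g(e_k,\be_l)$, $\rho_{k\bl}=\rho(e_k,\be_l)$ and
$Ae_k=\sum_mA_{km}e_m$.

\begin{Lemma}\label{lem:frame}
At $x$ we have
\begin{gather}
[e_i,e_k]=\nabla^+_{e_i}e_k=\sum_mT_{ki\bm}\,e_m,\label{eq:bracket}\\
dA_{km}=d\rho_{k\bm},\qquad
e_i\be_iA_{kk}=e_i\be_i\rho_{k\bk}+\lambda_kR_{i\bi k\bk}.\label{eq:A}
\end{gather}
\end{Lemma}

\begin{proof}
Since the frame is parallel at $x$, the definition of $T$ and \eqref{eq:bismut}
show that $[e_i,e_k]$ and $\nabla^+_{e_i}e_k$ both equal $T(e_k,e_i)$ there.
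Since the frame is holomorphic, $e_ig_{k\bl}=g(\nabla_{e_i}e_k,\be_l)$ near $x$.
Hence, at $x$,
\[
dg_{k\bl}=0,\qquad
e_i\be_ig_{k\bl}=g(\nabla_{\be_i}\nabla_{e_i}e_k,\be_l)=-R_{i\bi k\bl}.
\]
Differentiating $\rho_{k\bl}=\sum_mA_{km}g_{m\bl}$ now gives \eqref{eq:A}.
\end{proof}

The next lemma is the only place where $d\rho=0$ is used.

\begin{Lemma}\label{lem:closed}
If $\rho$ is closed, then at $x$
\begin{align}
e_i\rho_{k\bm}-e_k\rho_{i\bm}&=\lambda_mT_{ki\bm},\label{eq:first}\\
e_i\be_i\rho_{k\bk}-e_k\be_k\rho_{i\bi}
&=\sum_m\Big(2\re\big(\overline{T_{ki\bm}}\;e_k\rho_{i\bm}\big)
+\lambda_m|T_{ki\bm}|^2\Big).\label{eq:second}
\end{align}
\end{Lemma}

\begin{proof}
Near $x$, the Poincar\'e and Dolbeault lemmas give $\rho=d(\pb h+\p\bar h)$ for
some function $h$, so $\rho=\sqrt{-1}\p\pb u$ with $u=2\im h$ real. By
\eqref{eq:commute}, $\rho(V,\bar W)=V\bar Wu$ for holomorphic $V,W$. Put
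$B=[e_i,e_k]$, so that $e_ie_k=e_ke_i+B$. This field is holomorphic, so
$B=\sum_mb_me_m$ with holomorphic $b_m$, and $b_m(x)=T_{ki\bm}$ by
\eqref{eq:bracket}.

Applying $e_ie_k=e_ke_i+B$ to $\be_mu$ gives \eqref{eq:first}. Next multiply the
same identity by its conjugate. As holomorphic fields commute with
antiholomorphic ones and $u$ is real,
\begin{align*}
e_i\be_i\rho_{k\bk}
&=(e_ie_k)(\be_i\be_k)u=(e_ke_i+B)(\be_k\be_i+\bar B)u\\
&=e_k\be_k\rho_{i\bi}+2\re(e_ke_i\bar Bu)+\rho(B,\bar B).
\end{align*}
Finally $e_k\overline{b_m}=0$, so
$e_ke_i\bar Bu=e_k\big(\sum_m\overline{b_m}\,\rho_{i\bm}\big)
=\sum_m\overline{b_m}\;e_k\rho_{i\bm}$. Evaluating at $x$ gives
\eqref{eq:second}.
\end{proof}

\begin{Proposition}\label{prop:bismut}
If $\rho$ is closed, then
$\nabla^+_i\rho_{k\bm}=e_k\rho_{i\bm}+\lambda_kT_{ki\bm}$ at $x$.
\end{Proposition}

\begin{proof}
As $\nabla^+g=0$, the left side is the $e_m$-component of
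\[
(\nabla^+_{e_i}A)e_k=\nabla^+_{e_i}(Ae_k)-A\nabla^+_{e_i}e_k .
\]
By Lemma~\ref{lem:frame} this component is
$e_i\rho_{k\bm}+(\lambda_k-\lambda_m)T_{ki\bm}$. Now use \eqref{eq:first}.
\end{proof}

\section{Normal frames and the Bochner--Kodaira identity}
We now derive Tong's identity and deduce Theorem~\ref{thm:main} from it. The
notation is that of the previous section, and the point $x$ is arbitrary.

\begin{Theorem}\label{thm:bochner}
If $\rho$ is a closed real $(1,1)$-form of constant trace, then at $x$
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\rho|^2=\sum_{i,k,m}|\nabla^+_i\rho_{k\bm}|^2
+\sum_{k,m}Q_{m\bm k\bk}(\lambda_k^2-\lambda_k\lambda_m).
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{eq:commute}, $\Delta=\sum_ie_i\be_i$ at $x$. Apply this to
$|\rho|^2=\sum_{k,m}A_{km}A_{mk}$, use $dA_{km}=d\rho_{k\bm}$ and
$\rho_{m\bk}=\overline{\rho_{k\bm}}$, and subtract
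$\sum_k\lambda_ke_k\be_k\tr A=0$. The result is
\[
\tfrac12\Delta|\rho|^2=\sum_{i,k,m}|e_k\rho_{i\bm}|^2
+\sum_{i,k}\lambda_k\big(e_i\be_iA_{kk}-e_k\be_kA_{ii}\big).
\]
By \eqref{eq:A} and \eqref{eq:second}, the right side equals
\begin{multline*}
\sum_{i,k,m}\Big(|e_k\rho_{i\bm}|^2
+2\lambda_k\re\big(\overline{T_{ki\bm}}\;e_k\rho_{i\bm}\big)
+\lambda_k\lambda_m|T_{ki\bm}|^2\Big)\\
+\sum_{i,k}\big(\lambda_k^2R_{i\bi k\bk}-\lambda_k\lambda_iR_{k\bk i\bi}\big).
\end{multline*}
By Proposition~\ref{prop:bismut}, each term of the first sum is
$|\nabla^+_i\rho_{k\bm}|^2-|T_{ki\bm}|^2(\lambda_k^2-\lambda_k\lambda_m)$. After
renaming indices, the second sum is
$\sum_{k,m}R_{m\bm k\bk}(\lambda_k^2-\lambda_k\lambda_m)$. In view of
\eqref{eq:Q}, they add up to the right side of \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The real and imaginary parts of a closed $(1,1)$-form are closed $(1,1)$-forms,
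and they have constant trace if the form does. So it is enough to consider real
forms.

Let $\rho$ be closed with constant trace. Both sums in \eqref{eq:bochner} are
nonnegative, so $|\rho|^2$ is constant by (a). Then both sums vanish, and
$\nabla^+_i\rho_{k\bm}=0$ everywhere. Conjugation gives
$\nabla^+_{\bi}\rho_{m\bk}=0$. Since $\nabla^+$ preserves types,
$\nabla^+\rho=0$.

Now let $\alpha$ be any closed real $(1,1)$-form. By (a) the kernel of $\Delta$
consists of the constants, so by (b) its image has codimension one. The image
does not contain the function $1$, because $\Delta v\le0$ at a maximum point of
$v$. Hence $\tr\alpha=\Delta v+c$ for some real constant $c$ and some real
function $v$, which is smooth by (b). The form $\alpha-\sqrt{-1}\p\pb v$ is
closed, lies in the Bott--Chern class of $\alpha$, and has trace $c$. By the
first part it is $\nabla^+$-parallel.
\end{proof}

\end{document}
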